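\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,geometry}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{simulation}{Simulation}
\theoremstyle{remark}
\newtheorem*{proofidea}{Proof idea}

\DeclareMathOperator{\vars}{vars}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\wid}{wd}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Sk}{Sk}

\begin{document}

\title{On knowledge compilation without vtrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Structured $d$-DNNFs, SDDs, and OBDDs can be conjoined in polynomial time once a vtree or a variable ordering has been fixed, but a bad choice can cost an exponential factor. The main result of this paper is that the choice can be avoided at quasipolynomial cost. Let $C$ be a Boolean circuit on $n$ variables. Suppose that the operands of each gate have structured $d$-DNNFs of size $s$ w.r.t.\ a common vtree, which is unknown and may change from gate to gate. Then a randomized algorithm compiles $C$ and counts its models in time $|C|^{O(1)}n^{O(\log s)}$. Its target is a canonical representation that involves no vtree: the table of low-order derivatives of the multilinear extension at a random point. As a consequence, \#SAT for formulas of polynomial ps-width is solvable in randomized quasipolynomial time without a decomposition.
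\end{abstract}

\section{Introduction}\label{sec1}

In knowledge compilation a propositional theory is translated into a language in which queries such as model counting take polynomial time \cite{DM02}. A bottom-up compiler does this gate by gate or clause by clause. It keeps a representation of each intermediate function and combines two representations whenever it meets a Boolean operator. The standard languages for this purpose require a common structure on the two operands, and the compiler has to choose that structure. We ask how close one can come to the best choice without making any choice.

\paragraph{Representation languages}
Ordered binary decision diagrams (OBDDs) test the variables according to a fixed ordering \cite{Bry86}. Structured $d$-DNNFs replace the ordering by a binary tree on the variables, called a vtree \cite{PD08}. Sentential decision diagrams (SDDs) \cite{Dar11} and tree decision diagrams \cite{CCM26} are subclasses of structured $d$-DNNFs that are closed under negation and have canonical forms for a fixed vtree. Bollig and Farenholtz showed that small structured $d$-DNNFs for $f$ and $\overline f$ w.r.t.\ one vtree yield a small SDD w.r.t.\ a modified vtree \cite{BF19}. Vinall-Smeeth proved that a circuit for $f$ alone does not suffice for a polynomial bound \cite{Vin24}.

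In all these languages the size can depend exponentially on the vtree. Already for OBDDs it is NP-hard to find an optimal ordering \cite{BW96}, and the optimal size cannot be approximated within a constant factor unless P${}={}$NP \cite{Sie02}. Compilers therefore change the ordering or the vtree heuristically during the computation \cite{Rud93,CD13}. These heuristics carry no guarantee relative to the best choice.

\paragraph{Contribution and related work}
We give a bottom-up compiler with such a guarantee. Consider a sequence of Boolean operations on functions of $n$ variables. Suppose that a compiler with access to the best vtree for every step could keep all operands at size $s$. Our algorithm receives only the sequence of operations and performs each of them in time $n^{O(\log s)}$, up to a factor polynomial in the length of the sequence (Theorem~\ref{thm:main}). To the best of our knowledge no subexponential algorithm for model counting was known under this assumption for polynomial $s$.

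The algorithm never looks for a vtree. It represents a function by its \emph{sketch}, the table of partial derivatives of order $O(\log s)$ of its multilinear extension at one random point. A sketch is canonical for that point and supports model counting, clausal entailment, and equivalence testing in time polynomial in its size. The size is quasipolynomial as soon as $f$ or $\overline f$ has a polynomial-size structured $d$-DNNF w.r.t.\ some vtree. The price is that the algorithm has a small error probability and that a sketch is not a negation normal form circuit.

There are three further consequences.
\begin{itemize}
\item S{\ae}ther, Telle, and Vatshelle solve \#SAT in polynomial time if a decomposition of polynomial ps-width is supplied \cite{STV15}. We obtain quasipolynomial time without the decomposition.
\item For CNFs the algorithm also competes with compilers that split a function into polynomially many disjoint parts and use a separate vtree for each part, as in partitioned BDDs \cite{BW99}.
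\item Read-once oblivious algebraic branching programs (ROABPs) can be learned in polynomial time if the ordering is known \cite{BBB00,KS06}. Bhargava, Dutta, Ghosh, and Tengse ask for an algorithm that does not know the ordering and find the ordering for generic programs \cite{BDG24}. We learn every multilinear program of width $r$ in time $n^{O(\log r)}$, with a general arithmetic circuit as output.
\end{itemize}

Several ideas come from earlier work. Blum, Chandra, and Wegman evaluate multilinear extensions at random points to test equivalence \cite{BCW80}. Matrices of partial derivatives were used for lower bounds by Nisan \cite{Nis91} and Raz \cite{Raz09}. That low-order derivatives carry much information after a shift is the rank concentration phenomenon of identity testing \cite{ASS13,FSS14}. Polynomials are recovered from differential equations by Kopparty \cite{Kop15} and by Guo, Kumar, Saptharishi, and Solomon \cite{GKS22}. Our argument shows that a vtree of small width forces a complete system of such equations, that this system can be found without the vtree, and that it can be maintained under Boolean operations.

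\paragraph{Organization of the paper}
Section~\ref{sec2} fixes the notation and defines the width of a computation. Section~\ref{sec3} studies derivative matrices and introduces sketches. The simulation and the main theorem are in Section~\ref{sec4}. Section~\ref{sec5} treats CNFs. The proof of the central reconstruction lemma is given in the appendix.

\section{Preliminaries}\label{sec2}

Throughout, $X=\{x_1,\dots,x_n\}$ with $n\ge2$, and logarithms have base $2$.

\subsection{Structured $d$-DNNFs and their width}

A \emph{vtree} for $X$ is a rooted binary tree in which every inner node has two children and the leaves correspond bijectively to $X$. For a node $v$ of a vtree or a circuit, $\vars(v)$ is the set of variables occurring below $v$, including $v$ itself.

\begin{definition}
A \emph{structured $d$-DNNF} w.r.t.\ a vtree $T$ is a circuit of $\vee$-gates and binary $\wedge$-gates over literals and constants with two properties.
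\begin{itemize}
\item No assignment satisfies two children of the same $\vee$-gate.
\item For each $\wedge$-gate with children $u_1,u_2$ there is a node of $T$ with children $w_1,w_2$ such that $\vars(u_1)\subseteq\vars(w_1)$ and $\vars(u_2)\subseteq\vars(w_2)$.
\end{itemize}
Its \emph{size} is the number of its nodes.
\end{definition}

SDDs are structured $d$-DNNFs. An OBDD becomes one, with a linear increase in size, w.r.t.\ a vtree in which every left child is a leaf. We need nothing else about these subclasses.

For $f:\{0,1\}^X\to\{0,1\}$ and $S\subseteq X$, the \emph{matrix of $f$ for $S$} has a row for each assignment $\tau$ to $S$, a column for each assignment $\tau'$ to $X\setminus S$, and the entries $f(\tau,\tau')$. Its rank over $\mathbb Q$ is denoted by $\rk_S(f)$. The \emph{width} of $f$ w.r.t.\ $T$ is
\[
\wid_T(f)=\max_{v\in T}\ \rk_{\vars(v)}(f).
\]
Replacing a variable by a constant does not increase the width. In particular, auxiliary variables as in \cite{BF19} can be fixed and deleted from the vtree. The following is a linear-algebraic form of the known rectangle bound (see \cite{BCM16}).

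\begin{proposition}\label{prop:width}
If $f$ has a structured $d$-DNNF of size $s$ w.r.t.\ $T$, then $\wid_T(f)\le s+1$ and $\wid_T(\overline f)\le s+1$.
\end{proposition}

\begin{proof}
Fix $v\in T$ and let $S=\vars(v)$. Let $U$ be the rational span of the constant $1$ and of the functions computed at the nodes $u$ with $\vars(u)\subseteq S$. Then $\dim U\le s+1$. Fix an assignment to $X\setminus S$. We show by induction that the resulting subfunction at each node $u$ lies in $U$.

This is clear if $\vars(u)\subseteq S$ or if $u$ is an input. An $\vee$-gate computes the sum of its children. Let $u$ be an $\wedge$-gate with $\vars(u)\not\subseteq S$. Its node in $T$ is not in the subtree rooted at $v$, so one child of $u$ mentions no variable of $S$. This child has become a constant, and $u$ computes a multiple of the other child. Hence all columns of the matrices of $f$ and $1-f$ lie in $U$.
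\end{proof}

\subsection{Compilation sequences}

\begin{definition}
A \emph{compilation sequence} is a list of instructions that defines Boolean functions $f_1,\dots,f_L$ on $X$. Each $f_j$ is
\begin{itemize}
\item[(a)] a constant or a literal, or
\item[(b)] obtained from an earlier function by fixing a variable or by permuting the variables, or
\item[(c)] equal to $f_k\odot f_l$ for some $k,l<j$ and a binary Boolean operator $\odot$.
\end{itemize}
The sequence has \emph{width at most $r$} if for every instruction of type (c) there is a vtree $T_j$ with $\wid_{T_j}(f_k)\le r$ and $\wid_{T_j}(f_l)\le r$.
\end{definition}

Every Boolean circuit of fan-in two is a compilation sequence, with negation as a special case of (c). Quantifying a variable takes two instructions of type (b) and one of type (c). The vtrees $T_j$ may be unrelated to each other, so the definition allows arbitrary restructuring between two steps.

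\subsection{Multilinear polynomials}

Let $K$ be a field. The \emph{multilinear extension} $P_f\in K[X]$ of a Boolean function $f$ is the unique multilinear polynomial that agrees with $f$ on $\{0,1\}^X$. For a multilinear $P\in K[X]$ we define $\rk_S(P)$ and $\wid_T(P)$ as above, using the values of $P$ on $\{0,1\}^X$ and ranks over $K$. The rank of an integer matrix over $K$ is at most its rank over $\mathbb Q$, so $\wid_T(P_f)\le\wid_T(f)$. By interpolation, $\rk_S(P)\le r$ holds iff
\begin{equation}\label{eq:split}
P=\sum_{j=1}^r g_jh_j
\quad\text{with multilinear } g_j\in K[S],\ h_j\in K[X\setminus S].
\end{equation}

For $N\subseteq X$ let $x^N$ be the product of the variables in $N$, and let $e_N$ be the characteristic vector of $N$. We write $\partial_NP$ for the derivative of $P$ taken once w.r.t.\ each variable in $N$. For $b\in K^X$ multilinearity gives
\begin{equation}\label{eq:diff}
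\partial_NP(b)=\sum_{N'\subseteq N}(-1)^{|N\setminus N'|}P(b+e_{N'}).
\end{equation}

We use the Schwartz--Zippel lemma \cite{Sch80}: if $\Omega\subseteq K$ is finite, a nonzero polynomial of degree $d$ vanishes at a uniformly random point of $\Omega^X$ with probability at most $d/|\Omega|$.

\section{On Derivative Matrices and an Unknown Vtree}\label{sec3}

In this section $P\in K[X]$ is multilinear. We show that small width leaves a trace on every small set of variables.

\begin{definition}
For disjoint nonempty sets $A,B\subseteq X$ the \emph{derivative matrix} is
\[
D_{A,B}=\bigl(\partial_{A'\cup B'}P\bigr)_{A'\subseteq A,\ B'\subseteq B}.
\]
Deleting row $A$ and column $B$ gives the matrix $D^\circ_{A,B}$. The ranks of these matrices are taken over the field $K(X)$ of rational functions. The pair $(A,B)$ is \emph{deficient} if the rank of $D_{A,B}$ is less than $\min\{2^{|A|},2^{|B|}\}$.

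The \emph{order} $\ord(P)$ is the least $m\ge2$ such that every set $M\subseteq X$ of size $m$ equals $A\cup B$ for a deficient pair $(A,B)$.
\end{definition}

The condition holds vacuously for $m>n$, so $\ord(P)\le n+1$. The definition does not refer to a vtree.

\begin{proposition}\label{prop:order}
If $r\ge1$ and $\wid_T(P)\le r$ for some vtree $T$, then $\ord(P)\le3\lfloor\log r\rfloor+3$.
\end{proposition}

\begin{proof}
Let $k=\lfloor\log r\rfloor+1$, so that $2^k>r$, and let $|M|=3k$. Walk down from the root of $T$, always to a child with the larger number of variables from $M$. Stop at the first node $v$ with at most $2k$ of them. Then $A=M\cap\vars(v)$ and $B=M\setminus A$ both have at least $k$ elements. Applying \eqref{eq:split} with $S=\vars(v)$ gives
\[
\partial_{A'\cup B'}P=\sum_{j=1}^r\partial_{A'}g_j\cdot\partial_{B'}h_j.
\]
Thus $D_{A,B}$ has rank at most $r<2^k$.
\end{proof}

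The highest derivative $\partial_{A\cup B}P$ occurs only in the corner of $D_{A,B}$. The next proposition will allow us to compute it from the other entries.

\begin{proposition}\label{prop:corner}
If $(A,B)$ is deficient, then $D^\circ_{A,B}$ and $D_{A,B}$ have the same rank.
\end{proposition}

\begin{proof}
Let $Y=X\setminus(A\cup B)$. Write $P=\sum_{A',B'}c_{A',B'}\,x^{A'}x^{B'}$ with $c_{A',B'}\in K[Y]$, and let $C=(c_{A',B'})$. Let $Z_A$ be the matrix whose entry at $(A',A'')$ is $x^{A''\setminus A'}$ if $A'\subseteq A''$ and $0$ otherwise. Define $Z_B$ in the same way. Then
\[
D_{A,B}=Z_A\,C\,Z_B^{\mathsf T}.
\]
The matrix $Z_A$ is the Kronecker product of the matrices $\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$ for $x\in A$. Its inverse is obtained by replacing each $x$ by $-x$. In particular, $C$ has the same rank as $D_{A,B}$, which is less than $2^{|A|}$.

Hence there is a nonzero row vector $\lambda$ over $K(Y)$ with $\lambda C=0$. The vector $\mu=\lambda Z_A^{-1}$ satisfies $\mu D_{A,B}=0$, and its entry at $A$ is
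\[
\mu_A=\sum_{A'\subseteq A}(-1)^{|A\setminus A'|}\lambda_{A'}\,x^{A\setminus A'}.
\]
This is nonzero because the monomials are distinct and $\lambda$ does not involve the variables in $A$. So row $A$ of $D_{A,B}$ is a linear combination of the other rows. By symmetry, column $B$ is a linear combination of the other columns, and this remains true after row $A$ is deleted. Neither deletion changes the rank.
\end{proof}

\begin{definition}
A point $b\in K^X$ is \emph{regular} for $P$ if substituting $b$ does not decrease the rank of any of the matrices $D_{A,B}$ and $D^\circ_{A,B}$.
\end{definition}

\begin{proposition}\label{prop:regular}
A uniformly random point of $\Omega^X$ is regular for $P$ with probability at least $1-2^{4n}/|\Omega|$.
\end{proposition}

\begin{proof}
There are at most $2\cdot3^n$ matrices to consider. In each nonzero one, fix a nonzero minor of maximal size. It has at most $2^{n/2}$ rows, so its degree is at most $n2^{n/2}$. The point is regular if none of these minors vanishes. The claim follows from the Schwartz--Zippel lemma and $2n\,3^n2^{n/2}\le2^{4n}$.
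\end{proof}

\begin{definition}
The \emph{sketch} $\Sk_b(P)$ consists of the number $m=\ord(P)$ and the values $\partial_NP(b)$ for all $N\subseteq X$ with $|N|\le m$. Its \emph{size} is $\sigma=\sum_{i\le m}\binom ni$.
\end{definition}

Note that $n\le\sigma\le(n+1)^m$ and $2^m\le2\sigma$.

\section{Simulating Bottom-Up Compilation by Sketches}\label{sec4}

\subsection{Main ideas of the simulation}

The first idea is that a sketch can be extrapolated. Suppose that $P$ is a product of polynomials in one variable each. Then $P\cdot\partial_{\{x,y\}}P=\partial_{\{x\}}P\cdot\partial_{\{y\}}P$, so second derivatives are determined by lower ones. Proposition~\ref{prop:corner} gives a similar equation for every set $M$ of $m=\ord(P)$ variables. To find it we try all partitions of $M$. A deficient partition need not come from a good vtree, and the partitions chosen for different sets need not be compatible.

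Now move the point $b$ to an arbitrary target, one coordinate at a time. Since $P$ is multilinear, the derivatives of order less than $m$ after a move are linear combinations of the derivatives of order at most $m$ before it. The equations then restore the derivatives of order $m$. After $n$ moves we know the value of $P$ at the target. Thus a sketch can be turned into an evaluation procedure. Conversely, by \eqref{eq:diff}, any evaluation procedure yields the sketch.

The second idea concerns Boolean operators. The product $P_fP_g$ is in general not multilinear, so it does not give $P_{f\wedge g}$. We therefore start with $f(X)\wedge g(X')$ on two copies of the variables and identify the copies one pair at a time. Each identification doubles the cost of an evaluation. We prevent this cost from accumulating by computing a new sketch after every step and discarding the old evaluation procedure. A common vtree for $f$ and $g$ guarantees that all intermediate sketches are small. It is used only in the analysis.

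\subsection{The Simulation}

We use two procedures, both relative to a point $b$.

\textsc{Compress} receives a procedure that evaluates $P$. For $k=2,3,\dots$ it computes $\partial_NP(b)$ for all $|N|\le k$ by \eqref{eq:diff}. It then tests whether every set of $k$ variables has a partition into nonempty sets $A,B$ such that $D_{A,B}(b)$ has rank less than $\min\{2^{|A|},2^{|B|}\}$. At the first success it returns $k$ and the computed derivatives.

\textsc{Expand} receives a sketch and returns an arithmetic circuit, i.e., a circuit of additions and multiplications over the variables and constants from $K$. It is described in the proof of Lemma~\ref{lem:expand}.

\begin{simulation}\label{sim}
Let a compilation sequence of length $L$ be given, and let $X'=\{x'_1,\dots,x'_n\}$ be a copy of $X$. Choose a prime $p\ge L(n+1)2^{9n+1}$ with $O(n+\log L)$ bits, let $K=\mathbb F_p$, and choose $b\in K^{X\cup X'}$ uniformly at random. The sketch of a polynomial is always taken at the restriction of $b$ to its variable set. For $j=1,\dots,L$ compute $\Sk_b(P_{f_j})$ as follows.
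\begin{enumerate}
\item If $f_j$ is a constant or a literal, apply \textsc{Compress} to $P_{f_j}$ directly.

\item If $f_j$ is obtained from $f_k$ by fixing or permuting variables, apply \textsc{Expand} to the sketch of $P_{f_k}$. Fix or permute the inputs of the circuit accordingly and apply \textsc{Compress}.

\item If $f_j=f_k\odot f_l$, let $h_0(X,X')=f_k(X)\odot f_l(X')$. For $1\le i\le n$ let $h_i$ be obtained from $h_{i-1}$ by substituting $x_i$ for $x'_i$. Its variable set is $X\cup\{x'_{i+1},\dots,x'_n\}$, and $h_n=f_j$. Let $H_i=P_{h_i}$. Choose integers $\alpha,\beta,\gamma,\delta$ with $a\odot c=\alpha+\beta a+\gamma c+\delta ac$ for all $a,c\in\{0,1\}$. Then
\begin{align}
H_0&=\alpha+\beta P_{f_k}(X)+\gamma P_{f_l}(X')+\delta P_{f_k}(X)P_{f_l}(X'),\label{eq:h0}\\
H_i&=(1-x_i)\,H_{i-1}|_{x_i=x'_i=0}+x_i\,H_{i-1}|_{x_i=x'_i=1},\label{eq:hi}
\end{align}
because the right-hand sides are multilinear and have the correct Boolean values.

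Apply \textsc{Expand} to the sketches of $P_{f_k}$ and $P_{f_l}$, and apply \textsc{Compress} to $H_0$, evaluated by \eqref{eq:h0}. For $i=1,\dots,n$ apply \textsc{Expand} to the sketch of $H_{i-1}$, and apply \textsc{Compress} to $H_i$, evaluated by \eqref{eq:hi}.
\end{enumerate}
\end{simulation}

\subsection{Size, correctness, and equivalence}

We first bound the sketches and then verify the two procedures.

\begin{lemma}\label{lem:size}
If the compilation sequence has width at most $r$, where $r\ge2$, then all polynomials $P_{f_j}$ and $H_i$ in Simulation~\ref{sim} have order at most $6\log(r+1)+3$. Their sketches have size $n^{O(\log r)}$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:order} it suffices to show that each function $f_j$ and $h_i$ has width at most $(r+1)^2$ w.r.t.\ some vtree. Constants and literals have width at most $1$. Fixing a variable does not increase the width, and a permutation of the variables can be applied to the vtree as well. So it remains to consider step 3.

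Let $T$ be a vtree for which both operands have width at most $r$. Obtain $T^{(i)}$ from $T$ by replacing each leaf $x_a$ with $a>i$ by an inner node with the two leaves $x_a$ and $x'_a$. At a leaf of $T^{(i)}$ the rank is at most $2$. Every other node corresponds to a node $v$ of $T$. Let $S=\vars(v)$, let $S'$ be its copy, and let $F$ and $G$ be the matrices of $f_k$ and $f_l$ for $S$. The matrix of $h_0$ for $S\cup S'$ is
\[
\alpha\,J\otimes J+\beta\,F\otimes J+\gamma\,J\otimes G+\delta\,F\otimes G,
\]
where $J$ is the all-ones matrix. Its rank is at most $1+2r+r^2$. The matrix of $h_i$ at the node under consideration is a submatrix of it: keep the rows and columns in which $x_a=x'_a$ for all $a\le i$. Hence $\wid_{T^{(i)}}(h_i)\le(r+1)^2$.
\end{proof}

\begin{lemma}\label{lem:compress}
Let $b$ be regular for $P$, and let $\sigma$ be the size of $\Sk_b(P)$. Then \textsc{Compress} returns $\Sk_b(P)$ using $\sigma$ evaluations of $P$ and $\sigma^{O(1)}$ field operations.
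\end{lemma}

\begin{proof}
By regularity, the test for $(A,B)$ succeeds iff the pair is deficient. So the procedure stops at $k=m=\ord(P)$. It evaluates $P$ only at the points $b+e_N$ with $|N|\le m$. It examines at most $\sigma2^m$ matrices with at most $2^m$ entries each, and $2^m\le2\sigma$.
\end{proof}

\begin{lemma}\label{lem:expand}
There is a deterministic procedure \textsc{Expand} with the following property. If $b$ is regular for $P$, then from $b$ and the sketch $\Sk_b(P)$ of size $\sigma$ it constructs an arithmetic circuit of size $\sigma^{O(1)}$ that computes $P$. The construction takes $\sigma^{O(1)}$ field operations.
\end{lemma}

\begin{proofidea}
We carry out the moves from the first part of this section for a symbolic target. The determinants by which we have to divide are nonzero at $b$, so they are invertible as power series around $b$. The full proof is in the appendix.
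\end{proofidea}

The circuit computes $P$ exactly. Once the point is regular, no query involves any further probability of error.

\begin{corollary}\label{cor:queries}
Let $p>2^n$ be a prime, and let $b\in\mathbb F_p^X$ be regular for $P_f$ and $P_g$. Then $f=g$ iff $\Sk_b(P_f)=\Sk_b(P_g)$. From $b$ and $\Sk_b(P_f)$ one can count the models of $f$ that extend a given partial assignment, deterministically and in time polynomial in $\log p$ and the size of the sketch. In the same time one can decide satisfiability, validity, and clausal entailment.
\end{corollary}

\begin{proof}
The sketch is determined by the function, and by Lemma~\ref{lem:expand} it determines the function. Suppose that a partial assignment leaves $k$ variables free. Extend it to a point $a$ by giving these variables the value $1/2$. The number of models extending it is congruent to $2^kP_f(a)$ modulo $p$, and it is smaller than $p$. Each of the three decision problems is answered by one such count.
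\end{proof}

\begin{theorem}\label{thm:main}
There is a randomized algorithm with the following property. Let $f_1,\dots,f_L$ be a compilation sequence on $n$ variables of width at most $r$, where $r\ge2$. The algorithm is given only the instructions. With probability at least $1-2^{-n}$ it stops in time
\[
L^{O(1)}\,n^{O(\log r)}
\]
and outputs the sketches of all $P_{f_j}$ at a common regular point, together with the number of models of each $f_j$.

In particular, the time is $L^{O(1)}n^{O(\log s)}$ if for each binary operation there is a vtree w.r.t.\ which each operand or its negation has a structured $d$-DNNF of size at most $s$, where $s\ge2$.
\end{theorem}

\begin{proof}
We run Simulation~\ref{sim}. Random sampling and primality testing find the prime $p$ in polynomial time with failure probability at most $2^{-n-1}$. The simulation considers at most $L(n+1)$ polynomials, each on at most $2n$ variables. They are defined by the instructions and by $p$, so they do not depend on $b$. By Proposition~\ref{prop:regular}, the point is regular for all of them except with probability at most
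\[
L(n+1)\,2^{8n}/p\le2^{-n-1}.
\]

Assume that it is. By induction and Lemmas~\ref{lem:compress} and~\ref{lem:expand}, every call of \textsc{Compress} returns the correct sketch and every call of \textsc{Expand} returns a correct circuit. There are $O(Ln)$ calls. Each evaluation requested by \textsc{Compress} uses at most two evaluations of circuits returned by \textsc{Expand}, and the size of such a circuit depends only on the sketch from which it was built. By Lemma~\ref{lem:size}, each call therefore takes $n^{O(\log r)}$ operations on numbers with $O(n+\log L)$ bits. Corollary~\ref{cor:queries} gives the numbers of models. The last statement follows from Proposition~\ref{prop:width}.
\end{proof}

The two procedures also apply to polynomials that do not come from Boolean functions. A multilinear ROABP of width $r$ computes an entry of a product $G_1(x_{\pi(1)})\cdots G_n(x_{\pi(n)})$, where $\pi$ is a permutation and each $G_i$ is an $r\times r$ matrix of univariate affine polynomials. By \eqref{eq:split}, its polynomial has width at most $\max\{r,2\}$ w.r.t.\ the linear vtree for $\pi$.

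\begin{corollary}\label{cor:learn}
Let $r\ge2$, and let $P$ be a multilinear polynomial of width at most $r$ w.r.t.\ an unknown vtree, over a field with at least $2^{5n}$ elements. With probability at least $1-2^{-n}$, an arithmetic circuit for $P$ can be constructed from $n^{O(\log r)}$ evaluations of $P$ with $n^{O(\log r)}$ field operations.
\end{corollary}

\begin{proof}
Choose the coordinates of $b$ at random from a set of $2^{5n}$ field elements and apply \textsc{Compress} and \textsc{Expand}. The claim follows from Propositions~\ref{prop:order} and~\ref{prop:regular} and Lemmas~\ref{lem:compress} and~\ref{lem:expand}.
\end{proof}

\section{On CNFs and Several Vtrees}\label{sec5}

We first apply Theorem~\ref{thm:main} to ps-width \cite{STV15}. A \emph{decomposition} of a CNF $F$ is a rooted binary tree whose leaves correspond to the variables and the clauses of $F$. Let $X_v$ and $\mathcal C_v$ be the variables and the clauses below a node $v$. For an assignment $\tau$ to $X_v$, let $\pi_v(\tau)$ be the set of clauses outside $\mathcal C_v$ that contain a literal satisfied by $\tau$. For an assignment $\tau'$ to $X\setminus X_v$, let $\pi'_v(\tau')$ be the set of clauses in $\mathcal C_v$ that contain a literal satisfied by $\tau'$. The formula has \emph{ps-width at most $k$} if in some decomposition each of the maps $\pi_v$ and $\pi'_v$ takes at most $k$ values.

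\begin{corollary}\label{cor:ps}
Given only a CNF $F$ on $n$ variables of ps-width at most $k$, where $k\ge2$, its models can be counted in time $|F|^{O(1)}n^{O(\log k)}$ with probability at least $1-2^{-n}$.
\end{corollary}

\begin{proof}
Deleting the clause leaves from an optimal decomposition and contracting the tree gives a vtree $T$ whose variable sets are among the sets $X_v$. Let $G$ be any set of clauses of $F$. Fix a node $v$, a value $U$ of $\pi_v$, and a value $U'$ of $\pi'_v$. A pair $(\tau,\tau')$ with these values satisfies $G$ iff $\tau$ satisfies all clauses in $(G\cap\mathcal C_v)\setminus U'$ and $\tau'$ satisfies all clauses in $G\setminus(\mathcal C_v\cup U)$. These pairs form a rectangle. So the matrix of $G$ for $X_v$ is a sum of at most $k^2$ matrices of rank at most $1$.

A disjunction of literals has width at most $2$ w.r.t.\ every vtree. Building the clauses and conjoining them in any order is therefore a compilation sequence of width at most $k^2$.
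\end{proof}

The procedures depend only on the order of a polynomial, and the order can be small for other reasons than a single good vtree. The next proof uses the random partition method of Raz \cite{Raz09}.

\begin{proposition}\label{prop:sum}
Let $P=P_1+\dots+P_t$, where each $P_j$ is multilinear and has width at most $r\ge1$ w.r.t.\ some vtree $T_j$. Then $\ord(P)\le240(\lambda+1)^3$, where $\lambda=\lceil\log(tr^2)\rceil$.
\end{proposition}

\begin{proof}
Let $\ell=4(\lambda+1)^2$, $q=10(\lambda+1)$, and $m=6\ell q=240(\lambda+1)^3$. Fix $M\subseteq X$ with $|M|=m$. A \emph{piece} of $T_j$ is a set of the form $\vars(v)$ or $\vars(v)\setminus\vars(v')$, where $v'$ lies below $v$.

For every piece $Q$ of $T_j$ we have $\rk_Q(P_j)\le r^2$. Indeed, let $Q=S\setminus S'$ with $S=\vars(v)$ and $S'=\vars(v')$. By \eqref{eq:split}, $P_j$ is fixed by a linear projection of the multilinear polynomials in $S'$ onto a space of dimension at most $r$. It is also fixed by such a projection for $X\setminus S$. The two projections act on disjoint sets of variables. Applying both writes $P_j$ as a sum of at most $r^2$ products of a polynomial in $S'\cup(X\setminus S)$ and a polynomial in $Q$.

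Next we show that $T_j$ has $q$ disjoint pieces with at least $\ell$ elements of $M$ each. Call a node \emph{heavy} if it has at least $\ell$ elements of $M$ below it, and \emph{light} otherwise. If there are $q$ minimal heavy nodes, we take their variable sets. Otherwise the minimal heavy nodes hold fewer than $2\ell q$ elements of $M$ altogether, and the nodes with exactly one heavy child form fewer than $2q$ maximal paths. All other elements of $M$ lie below the light children of nodes on these paths. Cut each path greedily into segments whose light children hold between $\ell$ and $2\ell$ elements, leaving fewer than $\ell$ elements per path unused. Each segment defines a piece, and there are more than $(m-4\ell q)/(2\ell)=q$ segments.

Now put each element of $M$ independently and uniformly into $A$ or $B$. For a piece $Q$ let $\Delta(Q)=\bigl||Q\cap A|-|Q\cap B|\bigr|$. For each selected piece, at most $\lambda+1$ values of $|Q\cap A|$ give $\Delta(Q)\le\lambda$, and each value has probability at most $1/\sqrt\ell$. So $\Delta(Q)\le\lambda$ has probability at most $1/2$. These events are independent for disjoint pieces. The probability that some $T_j$ has no piece with $\Delta(Q)>\lambda$ is therefore at most
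\[
t2^{-q}\le2^{\lambda-q}<\frac1{m+1}.
\]
The probability of $|A|=|B|$ is at least $1/(m+1)$. Hence there is a partition with $|A|=|B|=m/2$ for which every $T_j$ has a piece $Q$ with $\Delta(Q)>\lambda$.

For a product $gh$ with $g\in K[Q]$ and $h\in K[X\setminus Q]$, the derivative matrix is a Kronecker product of a $2^{|A\cap Q|}\times2^{|B\cap Q|}$ matrix and a $2^{|A\setminus Q|}\times2^{|B\setminus Q|}$ matrix. Its rank is at most $2^{m/2-\Delta(Q)}$. Summing over at most $tr^2$ products shows that the derivative matrix of $P$ has rank at most $tr^2\,2^{m/2-\lambda-1}<2^{m/2}$.
\end{proof}

\begin{theorem}\label{thm:partitioned}
Let $F=C_1\wedge\dots\wedge C_L$ be a CNF on $n$ variables, and let $s\ge2$. Suppose that each function $f_j=C_1\wedge\dots\wedge C_j$ is a disjunction of at most $s$ functions with pairwise disjoint sets of models, each of which has a structured $d$-DNNF of size at most $s$ w.r.t.\ a vtree of its own. Given only $F$, its models can be counted in time $L^{O(1)}n^{O(\log^3s)}$ with probability at least $1-2^{-n}$.
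\end{theorem}

\begin{proof}
Choose $p$ and $b$ as in Simulation~\ref{sim}. As before, with the stated probability $b$ is regular for all $P_{f_j}$. By Propositions~\ref{prop:width} and~\ref{prop:sum}, these polynomials have order $O(\log^3s)$.

Let $f_0=1$. We may skip tautological clauses and delete repeated literals. Let $\rho$ be the assignment to the variables of $C_j$ that falsifies $C_j$. Then
\[
P_{f_j}=P_{f_{j-1}}-P_{f_{j-1}}|_\rho\cdot\prod_{z\in C_j}(1-P_z),
\]
where $z$ ranges over the literals of $C_j$. Thus $P_{f_j}$ can be evaluated by two evaluations of $P_{f_{j-1}}$. One call of \textsc{Compress} and one of \textsc{Expand} per clause lead from a circuit for $P_{f_{j-1}}$ to a circuit for $P_{f_j}$. Lemmas~\ref{lem:compress} and~\ref{lem:expand} bound the time, and Corollary~\ref{cor:queries} gives the count.
\end{proof}

\section*{Concluding Remarks}

Up to a quasipolynomial overhead, bottom-up compilation for counting and the other queries above does not require a search for good vtrees or variable orderings. The order of the Boolean operations still has to be supplied. We do not know whether the running time can be made polynomial in $n$ and $s$, or whether a regular point can be found deterministically in quasipolynomial time. It is also open whether, under the assumption of Theorem~\ref{thm:main}, a sketch can be converted in quasipolynomial time into an unstructured $d$-DNNF.

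\appendix
\section*{Appendix: Proof of Lemma~\ref{lem:expand}}

\begin{proof}
Let $m=\ord(P)$.

\medskip\noindent
\textbf{Step 1: One equation for each set of $m$ variables.}
Let $|M|=m$. All entries of the matrices $D_{A,B}(b)$ with $A\cup B=M$ occur in the sketch. Since $b$ is regular, we can find a deficient pair $(A,B)$ with $A\cup B=M$ by trying all partitions. Let $k$ be the rank of $D_{A,B}$. By Proposition~\ref{prop:corner} and regularity, $D^\circ_{A,B}(b)$ also has rank $k$. Choose a $k\times k$ submatrix $E$ of $D^\circ_{A,B}$ such that $E(b)$ is nonsingular.

Let $u$ be the part of column $B$ of $D_{A,B}$ in the rows of $E$, and let $w$ be the part of row $A$ in the columns of $E$. Then
\[
\begin{pmatrix}E&u\\ w&\partial_MP\end{pmatrix}
\]
is a square submatrix of $D_{A,B}$ with $k+1$ rows, so its determinant is the zero polynomial. Expanding it gives
\begin{equation}\label{eq:pde}
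\det(E)\cdot\partial_MP=w\,\adj(E)\,u,
\end{equation}
where $\adj$ denotes the adjugate. For $k=0$ we read this as $\partial_MP=0$. Every entry of $E$, $u$, and $w$ is a derivative $\partial_NP$ for a known proper subset $N$ of $M$. Since \eqref{eq:pde} is an identity of polynomials, it remains valid under every substitution.

\medskip\noindent
\textbf{Step 2: Moving the point.}
We avoid divisions by using truncated power series, as in Strassen's method \cite{Str73}. Let $y_1,\dots,y_n,t$ be new variables and let
\[
R=K[y_1,\dots,y_n][t]/(t^{n+1}).
\]
For $0\le i\le n$ define
\[
a^{(i)}=(b_1+ty_1,\ \dots,\ b_i+ty_i,\ b_{i+1},\ \dots,\ b_n)\in R^n.
\]
For $N\subseteq\{x_{i+1},\dots,x_n\}$ with $|N|\le m$ let $q_{i,N}=\partial_NP(a^{(i)})$. The values $q_{0,N}$ are given by the sketch. Let $i\ge1$ and suppose that all $q_{i-1,N}$ have been computed.

\emph{Case 1: $|N|<m$.} The polynomial $\partial_NP$ is affine in $x_i$ with slope $\partial_{N\cup\{x_i\}}P$. Hence
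\[
q_{i,N}=q_{i-1,N}+ty_i\,q_{i-1,N\cup\{x_i\}}.
\]
Both values on the right are available.

\emph{Case 2: $|N|=m$.} Substitute $a^{(i)}$ into \eqref{eq:pde} for $M=N$. If $k=0$, then $q_{i,N}=0$. Otherwise let $\widehat E$, $\widehat u$, and $\widehat w$ be the results of the substitution. Their entries are values $q_{i,N'}$ with $N'\subsetneq N$, which were computed in Case 1. We have $\widehat E\equiv E(b)\pmod t$. So all entries of
\[
W=I-E(b)^{-1}\widehat E
\]
are divisible by $t$, and $W^{n+1}=0$. It follows that $\widehat E$ is invertible over $R$ with inverse $(I+W+\dots+W^n)E(b)^{-1}$. Now \eqref{eq:pde} gives
\[
q_{i,N}=\widehat w\,(I+W+\dots+W^n)\,E(b)^{-1}\,\widehat u.
\]
The entries of $E(b)^{-1}$ are constants that can be computed from the sketch. Thus this formula uses only additions and multiplications in $R$.

\medskip\noindent
\textbf{Step 3: The circuit.}
We represent an element of $R$ by $n+1$ gates that compute its coefficients as polynomials in $y_1,\dots,y_n$. An operation in $R$ then costs $O(n^2)$ gates. There are at most $(n+1)\sigma$ values $q_{i,N}$. Each needs $O(n2^{3m/2})$ operations in $R$, because $k\le2^{m/2}$. Since $n\le\sigma$ and $2^m\le2\sigma$, the size of the circuit and the cost of constructing it are $\sigma^{O(1)}$.

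Finally, $q_{n,\emptyset}=P(b+ty)$. This polynomial has degree at most $n$ in $t$, so the truncation loses nothing. The sum of its $n+1$ coefficients is $P(b+y)$. Substituting $y_i=x_i-b_i$ gives a circuit for $P$.
\end{proof}

\end{document}
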